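\documentclass[12pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amssymb, amsmath, amsthm, booktabs}
\usepackage[authoryear,round]{natbib}
\usepackage[colorlinks=true, citecolor=red, linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}

\newcommand{\E}{\mathbb E}
\newcommand{\indc}[1]{\mathbf1\{#1\}}
\DeclareMathOperator{\Cov}{Cov}

\begin{document}

\title{Screening AI-equipped applicants:\\ A short proof by logit smoothing}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
When applicants can inflate their application materials, a strong report may reveal talent or merely skill at manipulation.
\citet{QianYu2026} prove that reports lose their screening value as this skill becomes dispersed, and that a dual-track rule captures the remaining value to second order.
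We give shorter, self-contained proofs of both theorems under the original assumptions.
The first follows from one comparison between two applicants.
For the second, we approximate best responses by logit choice and introduce a \emph{potential} on manipulation effort.
A covariance inequality then limits how strongly any screening rule can respond to latent quality.
This one bound supplies both the convergence rate and the sharp constant, and it replaces the analysis of switching thresholds on which the original proof rests.
\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}\label{sec:introduction}

An employer who reads a polished application cannot tell how much of it reflects the applicant and how much reflects her command of AI tools.
\citet{QianYu2026} ask what such reports are worth to an employer who can commit to any hiring rule.
In their model, an applicant has an observable quality and two private characteristics: a latent quality, which the employer values, and a manipulation ability, which only lowers the cost of exaggeration.

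They establish two main results.
The first, \emph{strategic feature collapse}, says that the gain from reports vanishes as manipulation ability becomes dispersed.
The second says that, under additional regularity, the best attainable gain is $D/s_k+o(1/s_k)$, where $s_k$ is the dispersion scale and $D$ is an explicit constant.
A \emph{dual-track} rule attains this gain.
We prove both results in full.

The hard part is the upper bound in the second result, because it must cover every menu of reports and admission probabilities.
The original proof reduces to finite menus and differentiates the ability thresholds at which applicants switch contracts.
This gives a bound of the right order.
A separate argument finds the constant by splitting the switches according to admission probability, locating one class of switches in the ability distribution, and controlling their slopes uniformly in menu size.
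A compactness argument then converts these estimates into a welfare bound.

The key idea of our proof is to treat the constant as the terminal value of a function.
The coefficient $D$ contains a supremum over partitions of the range of feasible efforts.
We take the same supremum over $[0,w]$ and call it the potential $\Phi(w)$.
If $c$ is the cost of effort and $h(u)=uc'(u)$, appending one interval to a partition shows that increments between any two efforts satisfy
\[
\Delta c\,\Delta c'\leq\Delta\Phi\,\Delta h.
\]

To see why this helps, suppose applicants choose reports with logit probabilities.
Derivatives of averages then become covariances.
The response of cost to latent quality is governed by $\Cov(c,c')$, and the response of the potential to ability is governed by $\Cov(\Phi,h)$.
The displayed inequality says that the first covariance is at most the second.
Integrating over ability leaves a boundary term, which carries the sharp constant, and an error term proportional to effort.
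Under a good rule, effort vanishes at every ability below the upper endpoint, and so does the error.
We never need to order the contracts or determine where applicants switch between them.

The collapse theorem also has a short proof.
The abilities at which two latent qualities receive substantially different treatment, on either side of a given admission level, fit inside one interval of fixed length.
Dispersion makes every such interval unlikely.

\subsection{Related Literature}\label{subsec:literature}

The model and both theorems are due to \citet{QianYu2026}, whose proofs are the only earlier ones we know.
Their work builds on the study of heterogeneous gaming ability by \citet{FrankelKartik2019,FrankelKartik2022} and \citet{Ball2025}.
We keep several of their ingredients and prove each one here: the welfare decomposition, the comparison between two types (their Lemma~1), the comparison of costs with a hinge function (from their Proposition~5), and the dual-track construction (their Propositions~3 and~4).
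They also use level sets in their Lemma~2 and integrate by parts against the ability density in their Lemma~4.
Our contribution is the potential and the smoothing argument.
Together with two short mimicking arguments, these replace their Lemmas~4 and~5.
We also dispense with their averaging inequality, their compactness step, and their separate design-independent bound on screening admissions.
We do not revisit their other results, such as the cost of private screening.

The smoothing device is classical.
Logit choice comes from the discrete-choice literature \citep{McFadden1974} and is used to regularize pricing problems; see \citet{JacquetEtAl2021}.
Closer to our use, \citet{Hopf1950} and \citet{Lax1957} obtain nonsmooth solutions of conservation laws as limits of exponentially weighted averages, for which the relevant identities follow by differentiation.
Two-point inequalities shaped like the one above also appear in that literature \citep{Tartar1979,GolsePerthame2013}.
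We remove the smoothing with an envelope argument in the manner of \citet{MilgromSegal2002}.
No result from these papers is assumed below.

\section{The Model}\label{sec:model}

\subsection{Applicants and reports}

We use the model of \citet{QianYu2026}.
In market $k$, an employer hires a fraction $\rho\in(0,1)$ of a unit mass of applicants.
An applicant has observable quality $Z\in\mathbb R$, latent quality $X\in\mathbb R$, and manipulation ability $\Theta_k>0$, and hiring her yields $v(Z,X)$.
If her latent quality is $x$ and her ability is $b$, report $r\in\mathbb R$ requires \emph{effort} $(r-x)_+/b$.
Effort $u$ costs $c(u)$, and admission is worth one.
Only the conditional law of $\Theta_k$ changes with $k$.

\begin{assumption}[Baseline primitives]\label{ass:baseline}
The following conditions hold in every market.
\begin{itemize}
\item \textbf{Types.} The vector $(Z,X,\Theta_k)$ has a density, and $X$ and $\Theta_k$ are independent given $Z$. The density of $Z$ is continuous and positive on $\mathbb R$, and $\E[X^2+v(Z,X)^2]<\infty$.
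\item \textbf{Match values.} Each $v(z,\cdot)$ is nondecreasing, and $m(z)\triangleq\E[v(z,X)\mid Z=z]$ is continuous and strictly increasing.
\item \textbf{Costs.} The function $c:[0,\infty)\to[0,\infty)$ is continuous, strictly increasing, strictly convex, and unbounded, with $c(0)=0$.
\end{itemize}
\end{assumption}

\subsection{The screening problem}

A screening rule is a Borel function $Q(z,r)\in[0,1]$ giving the probability of admission.
A reporting equilibrium is a measurable selection, for every type, of a report that maximizes admission probability minus cost.

Given a rule and an equilibrium, fix a group $z$ and suppress it in the notation.
For type $(x,b)$, write $\hat u_k(x,b)$ for effort, $A_k(x,b)$ for admission probability, $C_k\triangleq c(\hat u_k)$ for cost, and $B_k\triangleq A_k-C_k$ for utility.
Without arguments, these are evaluated at a random applicant.
Because the report $x$ is free,
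\[
0\leq C_k\leq A_k\leq1,\qquad \hat u_k\leq u_*\triangleq c^{-1}(1).
\]
Utility is nondecreasing in $x$ and in $b$, since raising either makes every report weakly cheaper.

A rule and equilibrium are \emph{feasible} if $\E[A_k]=\rho$.
The employer's payoff is $\pi_k\triangleq\E[v(Z,X)A_k]$, and welfare is $W_k\triangleq\pi_k-\E[C_k]$.
Their suprema over feasible pairs are $U_k$ and $W_k^\star$.

Let $\lambda$ satisfy $\Pr\{m(Z)>\lambda\}=\rho$.
Observable-only ranking is the rule $a^0(z)\triangleq\indc{m(z)>\lambda}$.
It is feasible and costless, with value $V^0\triangleq\E[m(Z)a^0(Z)]$.
Hence $V^0\leq W_k^\star\leq U_k$.
The event $m(Z)=\lambda$ is null, and statements about a group are meant for almost every $z$.

\subsection{The gain within a group}

Write $\E_z$ and $\Cov_z$ for moments conditional on $Z=z$, and abbreviate $v(z,X)$ to $v$.
A bar denotes the average over ability, as in $\bar A_k(x)\triangleq\E_z[A_k(x,\Theta_k)]$.
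Define the gain in group $z$ by
\begin{equation}\label{eq:gain}
\begin{aligned}
G_k(z)&\triangleq\E_z[(v-\lambda)A_k-C_k]-(m(z)-\lambda)_+\\
&=\Cov_z(v,\bar A_k(X))-|m(z)-\lambda|\,\E_z|A_k-a^0(z)|-\E_z[C_k],
\end{aligned}
\end{equation}
where the second line uses conditional independence.
For a feasible pair, the capacity constraint gives $W_k-V^0=\E[G_k(Z)]$.

Let $X'$ be an independent copy of $X$ given $Z$.
For any $\varphi$ with $\E_z[\varphi(X)^2]<\infty$,
\begin{equation}\label{eq:cov}
\Cov_z(v,\varphi(X))=\E_z\big[(v(z,X')-v(z,X))(\varphi(X')-\varphi(X))\indc{X<X'}\big].
\end{equation}
The first factor is nonnegative when $X<X'$.
An upper bound on the increments of $\varphi$ therefore bounds the covariance.

\section{First-Order Behavior: A Single Comparison}\label{sec:collapse}

Dispersion is measured by the concentration function
\[
\omega_k(\tau\mid z)\triangleq\sup_{a\in\mathbb R}\Pr\{a\leq\Theta_k\leq a+\tau\mid Z=z\}.
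\]

\begin{assumption}[Anti-concentration]\label{ass:levy}
For each $\tau>0$, $\E[\omega_k(\tau\mid Z)]\to0$ as $k\to\infty$.
\end{assumption}

\begin{theorem}[Strategic feature collapse; \citealp{QianYu2026}]\label{thm:collapse}
Under Assumptions~\ref{ass:baseline} and~\ref{ass:levy}, $W_k^\star\to V^0$ and $U_k\to V^0$.
Moreover, every feasible sequence with $W_k^\star-W_k\to0$ satisfies
\[
\E|A_k-a^0(Z)|\longrightarrow0,\qquad \E[C_k]\longrightarrow0.
\]
\end{theorem}

The proof rests on the following bound.
It says that an advantage in latent quality is worth little more than a fixed shift in ability.

\begin{proposition}[Average admission gap]\label{prop:gap}
Under Assumption~\ref{ass:baseline}, every rule and equilibrium satisfy, for $x<x'$ and $\tau>0$,
\[
\bar A_k(x')-\bar A_k(x)\leq\omega_k(\tau\mid z)+\min\left\{1,c\left(\frac{x'-x}{\tau}\right)\right\}.
\]
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:collapse}]
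By \eqref{eq:cov} and Proposition~\ref{prop:gap}, the mean over groups of $\Cov_z(v,\bar A_k(X))$ is at most
\[
\varepsilon_k\triangleq\inf_{\tau>0}\E\left[(v(Z,X')-v(Z,X))_+\left(\omega_k(\tau\mid Z)+\min\left\{1,c\left(\frac{|X'-X|}{\tau}\right)\right\}\right)\right].
\]
For fixed $\tau$, $\omega_k(\tau\mid Z)$ is bounded and tends to zero in probability.
Dominated convergence, first as $k\to\infty$ and then as $\tau\to\infty$, gives $\varepsilon_k\to0$.

Put $L_k\triangleq\E[|m(Z)-\lambda|\,|A_k-a^0(Z)|]$.
Averaging \eqref{eq:gain} shows that every feasible pair satisfies
\[
(W_k-V^0)+\E[C_k]+L_k=(\pi_k-V^0)+L_k\leq\varepsilon_k.
\]
Hence $V^0\leq W_k^\star\leq U_k\leq V^0+\varepsilon_k$.
If $W_k^\star-W_k\to0$, then $W_k\to V^0$, and the same inequality forces $\E[C_k]\to0$ and $L_k\to0$.
Finally, for $\delta>0$,
\[
\E|A_k-a^0(Z)|\leq\Pr\{|m(Z)-\lambda|\leq\delta\}+L_k/\delta.
\]
Let $k\to\infty$ and then $\delta\downarrow0$.
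\end{proof}

\subsection{Proof of Proposition~\ref{prop:gap}}

We begin with the comparison between two types.

\begin{lemma}[Two-type comparison]\label{lem:comparison}
For all $x_1,x_2\in\mathbb R$ and $b,\tau>0$,
\[
A_k(x_1,b)\leq A_k(x_2,b+\tau)+c\left(\frac{(x_1-x_2)_+}{\tau}\right).
\]
\end{lemma}

Put $\eta\triangleq c((x'-x)/\tau)$.
For $t\in[0,1]$, let
\[
S_t\triangleq\{b:A_k(x,b)+\eta\leq t<A_k(x',b)\}.
\]
If $S_t$ contained $b$ and $b'\geq b+\tau$, the lemma would give $t<A_k(x',b)\leq A_k(x,b')+\eta\leq t$.
Thus $S_t$ lies in an interval of length $\tau$, and
\[
\E_z\big[(A_k(x',\Theta_k)-A_k(x,\Theta_k)-\eta)_+\big]=\int_0^1\Pr\{\Theta_k\in S_t\mid Z=z\}\,dt\leq\omega_k(\tau\mid z).
\]
Since also $\bar A_k(x')-\bar A_k(x)\leq1$, the proposition follows.

\begin{proof}[Proof of Lemma~\ref{lem:comparison}]
Call $(x_1,b)$ type 1 and $(x_2,b+\tau)$ type 2, and let $r_1,r_2$ be their reports.
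Let $w_1,w_2$ be the efforts they need to produce $r_1$.
If $w_2\leq(x_1-x_2)_+/\tau$, the claim holds because type 2 can copy $r_1$ at cost $c(w_2)$.

Otherwise $w_2>0$ and $r_1-x_1=(b+\tau)w_2-(x_1-x_2)>bw_2$, so $w_1>w_2$.
Suppose $r_2<r_1$.
Moving from $r_1$ to $r_2$ saves types 1 and 2, respectively,
\[
c(w_1)-c\left(\left(w_1-\frac{r_1-r_2}{b}\right)_+\right)
\quad\text{and}\quad
c(w_2)-c\left(\left(w_2-\frac{r_1-r_2}{b+\tau}\right)_+\right).
\]
The first saving is strictly larger, by strict convexity.
Since type 2 weakly prefers $r_2$, type 1 would strictly prefer it, a contradiction.
Hence $r_2\geq r_1$.
Type 2 chooses the weakly more expensive report, so it must carry a weakly higher admission probability.
\end{proof}

\section{Second-Order Optimality: A Potential for Effort}\label{sec:second-order}

The second theorem concerns a location--scale family.
Only the law of $\Theta_k$ matters, so we construct all markets from one reference ability $\Theta$.

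\begin{assumption}[Second-order regularity]\label{ass:regularity}
Ability is $\Theta_k=\ell_k+s_k\Theta$, where $\ell_k\geq0$, $0<s_k\to\infty$, and $(Z,X,\Theta)$ satisfies the type conditions of Assumption~\ref{ass:baseline}. In addition:
\begin{itemize}
\item $\Theta\geq\underline\theta$ almost surely, for a constant $\underline\theta>0$.
\item The conditional density $f(\cdot\mid z)$ of $\Theta$, extended by zero, has total variation at most a constant $\overline V_f$.
\item $c\in C^2[0,\infty)$ and $c'(0)=0$.
\end{itemize}
\end{assumption}

Let $\overline\theta(z)$ be the essential supremum of $\Theta$ in group $z$, and put $H_k(z)\triangleq\ell_k+s_k\overline\theta(z)$.
The endpoint density $\beta(z)$ is the left limit of $f(\cdot\mid z)$ at $\overline\theta(z)$ when this endpoint is finite, and zero otherwise.
Both $f$ and $\beta$ are at most $\overline V_f$.
Assumptions~\ref{ass:baseline} and~\ref{ass:regularity} hold throughout this section.

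\subsection{Dual-track rules and the welfare coefficient}

A dual-track \emph{design} consists of a partition $P=(0=u_0<\cdots<u_N=u_*)$, a measurable intercept $a(z)$, and a measurable eligible set $\mathcal S\subseteq\{z:m(z)<\lambda,\ \overline\theta(z)<\infty\}$.
An applicant in $\mathcal S$ is admitted with probability
\[
Q_k(z,r)=\max\big(\{0\}\cup\{c(u_i):r\geq a(z)+H_k(z)u_i,\ 1\leq i\leq N\}\big).
\]
Let $M_k$ be the mass admitted in this way.
Applicants with $m(z)>\lambda+\delta_k$ are admitted directly, where $\delta_k\geq0$ solves
\begin{equation}\label{eq:calibration}
\Pr\{\lambda<m(Z)\leq\lambda+\delta_k\}=M_k.
\end{equation}
All others are rejected, so total admission is $\rho$.

Put $h(u)\triangleq uc'(u)$.
Both $c'$ and $h$ are strictly increasing.
For a finite partition $P$ of any interval $[0,w]$, let $\Delta_i$ denote the increment over its $i$th cell, and define the slopes and the yield by
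\[
d_i\triangleq\frac{\Delta_ic'}{\Delta_ih},\qquad K(P)\triangleq\sum_i d_i\,\Delta_ic.
\]
Let $K_c$ be the supremum of $K(P)$ over partitions of $[0,u_*]$.
Define
\[
J_z(a)\triangleq\E_z[(v-\lambda-1)(X-a)_+],\qquad
D\triangleq K_c\,\E[\beta(Z)J_Z^\star],
\]
where $J_z^\star\triangleq\max\{0,\sup_aJ_z(a)\}$ if $m(z)<\lambda$, and $J_z^\star\triangleq0$ otherwise.
Since $J_z$ is continuous, the supremum can be taken over rational $a$, so $J_z^\star$ is measurable.

\begin{theorem}[Second-order optimality; \citealp{QianYu2026}]\label{thm:second-order}
Under Assumptions~\ref{ass:baseline} and~\ref{ass:regularity}, $D<\infty$ and
\[
W_k^\star=V^0+\frac{D}{s_k}+o(s_k^{-1}).
\]
Moreover, some feasible sequence of dual-track rules, each with a finite menu of admission probabilities shared by all eligible groups, has $M_k=O(s_k^{-1})$, $\delta_k\to0$, and welfare $W_k^{\mathrm{DT}}=W_k^\star-o(s_k^{-1})$.
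\end{theorem}

\subsection{Bounding every screening rule}

Define the \emph{potential} by $\Phi(0)\triangleq0$ and
\[
\Phi(w)\triangleq\sup\{K(P):P\text{ is a finite partition of }[0,w]\},\qquad w>0.
\]
Thus $K_c=\Phi(u_*)$.
Put $\Gamma(w)\triangleq\max_{[0,w]}c''$ and $\Gamma_*\triangleq\Gamma(u_*)$.

\begin{lemma}[Potential inequalities]\label{lem:potential}
The potential is finite, and for $0\leq u<w$,
\begin{gather}
[c(w)-c(u)]\,[c'(w)-c'(u)]\leq[\Phi(w)-\Phi(u)]\,[h(w)-h(u)],\label{eq:two-point}\\
0\leq\Phi(w)-\Phi(u)\leq2\Gamma(w)(w-u).\label{eq:potential-slope}
\end{gather}
\end{lemma}

\begin{proof}
Let $\kappa(\alpha,t)\triangleq\Delta c\,\Delta c'/\Delta h$ be the yield of the cell $[\alpha,t]$, with $\kappa(\alpha,\alpha)\triangleq0$.
We have $\Delta h\geq\Delta c$ because $h'\geq c'$, and $\Delta h\geq t\,\Delta c'$ because $\alpha\leq t$.
Thus $0\leq\kappa\leq\Delta c'$, so $\Phi\leq c'$ and $\kappa(\alpha,\cdot)$ is continuous at $\alpha$.
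Appending $[u,w]$ to a partition of $[0,u]$ gives $\Phi(w)\geq\Phi(u)+\kappa(u,w)$.
This proves \eqref{eq:two-point} and monotonicity.

Differentiating $\kappa$ and dropping the nonpositive term from the denominator gives
\[
\partial_t\kappa(\alpha,t)\leq c'(t)\frac{\Delta c'}{\Delta h}+c''(t)\frac{\Delta c}{\Delta h}\leq\frac{c'(t)}t+c''(t)\leq2\Gamma(t).
\]
Now cut a partition of $[0,w]$ at $u$ and discard the part to the right.
Each cell loses yield at most $2\Gamma(w)$ times the length removed from it, which proves \eqref{eq:potential-slope}.
\end{proof}

The next proposition is the central estimate.
In group $z$, let $\mu$ be the measure $|df|+\underline\theta^{-1}f\,d\theta$ on the \emph{open} interval $(\underline\theta,\overline\theta)$, where $|df|$ is the variation measure of the density.
Its mass is at most $\overline V_f+1/\underline\theta$, and it does not depend on the market or the rule.

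\begin{proposition}[Sensitivity to latent quality]\label{prop:sensitivity}
For any rule and equilibrium in market $k$, put
\[
e_k(y)\triangleq2\Gamma_*\int\hat u_k(y,\ell_k+s_k\theta)\,\mu(d\theta).
\]
Then, for $x<x'$,
\begin{align}
s_k[\bar B_k(x')-\bar B_k(x)]&\leq\int_x^{x'}e_k(y)\,dy,\label{eq:utility-bound}\\
s_k[\bar C_k(x')-\bar C_k(x)]&\leq\int_x^{x'}\big[\beta\,\Phi(\hat u_k(y,H_k))+e_k(y)\big]\,dy,\label{eq:cost-bound}
\end{align}
where the term containing $\beta$ is zero if $\overline\theta=\infty$.
\end{proposition}

Since effort never exceeds $u_*$, both right-hand sides, and also their sum, are at most
\begin{equation}\label{eq:K0}
K_0(x'-x),\qquad K_0\triangleq\overline V_fK_c+4\Gamma_*u_*(\overline V_f+1/\underline\theta).
\end{equation}
This gives the rate $1/s_k$.
When $e_k$ vanishes, the same estimate gives the sharp slope $\beta K_c$.
The following proposition translates both observations into welfare.
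Write $\Sigma(z)\triangleq\Cov_z(v,X)$, which is nonnegative by \eqref{eq:cov} and integrable by Assumption~\ref{ass:baseline}.

\begin{proposition}[Gain in each group]\label{prop:group}
Every sequence of rules and equilibria satisfies
\[
s_kG_k(z)\leq K_0\Sigma(z)\quad\text{for all }k,\qquad
\limsup_{k\to\infty}s_kG_k(z)\leq\beta(z)K_cJ_z^\star.
\]
\end{proposition}

The matching lower bound uses the construction of \citet{QianYu2026}, which is proved in Appendix~\ref{app:design}.

\begin{proposition}[Value of a fixed design]\label{prop:design}
Partitions with $d_1\geq\cdots\geq d_N$ suffice for the supremum defining $K_c$.
Fix such a partition $P$, a bounded measurable intercept $a$, and a measurable set $\mathcal S\subseteq\{m<\lambda,\ \beta>0\}$.
For all large $k$, this design gives a feasible dual-track rule, with $\delta_k\to0$ and
\begin{align*}
s_kM_k&\longrightarrow K(P)\,\E[\beta(Z)(X-a(Z))_+\indc{Z\in\mathcal S}],\\
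s_k(W_k-V^0)&\longrightarrow K(P)\,\E[\beta(Z)J_Z(a(Z))\indc{Z\in\mathcal S}].
\end{align*}
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:second-order}]
If $m(z)<\lambda$, then \eqref{eq:cov} gives, for every $a$,
\begin{equation}\label{eq:J-bound}
J_z(a)+\E_z[(X-a)_+]=\E_z[(v-\lambda)(X-a)_+]\leq\Cov_z(v,(X-a)_+)\leq\Sigma(z).
\end{equation}
Hence $0\leq J_z^\star\leq\Sigma(z)$ and $D\leq\overline M\triangleq K_c\overline V_f\E[\Sigma(Z)]<\infty$.

Choose feasible pairs with $W_k\geq W_k^\star-s_k^{-2}$.
Since $W_k-V^0=\E[G_k(Z)]$, Proposition~\ref{prop:group} and the reverse Fatou lemma give
\[
\limsup_{k\to\infty}s_k(W_k^\star-V^0)\leq D.
\]

For the other direction, take partitions $P_n$ with nonincreasing slopes and $K(P_n)\to K_c$.
Enumerate the rationals, and let $a_n(z)$ be the first maximizer of $J_z$ among the first $n$ of them.
Put $\mathcal S_n\triangleq\{z:m(z)<\lambda,\ \beta(z)>0,\ J_z(a_n(z))>0\}$.
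By monotone convergence, the welfare limits $D_n$ of these designs in Proposition~\ref{prop:design} tend to $D$.
By \eqref{eq:J-bound}, their limits of $s_kM_k$ are at most $\overline M$.

We can therefore choose $k_1<k_2<\cdots$ so that, for $k\geq k_n$, design $n$ is feasible and
\[
|s_k(W_k-V^0)-D_n|\leq1/n,\qquad s_kM_k\leq\overline M+1,\qquad\delta_k\leq1/n.
\]
Apply design $n$ when $k_n\leq k<k_{n+1}$, and take the eligible set to be empty when $k<k_1$.
This sequence has $s_k(W_k^{\mathrm{DT}}-V^0)\to D$, $M_k=O(s_k^{-1})$, and $\delta_k\to0$.
Since $W_k^{\mathrm{DT}}\leq W_k^\star$, all the claims follow.
\end{proof}

\subsubsection{Proof of Proposition~\ref{prop:sensitivity}}

We drop $k$ and $z$ from the notation.

\paragraph{The envelope.}
Fix a type $(y,b)$.
Consider any sequence of reports whose payoffs to this type tend to $B(y,b)$ and whose efforts tend to some $w$.
Their admission probabilities tend to $B(y,b)+c(w)$.
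Every other type can submit these reports, so
\begin{equation}\label{eq:envelope}
B(y',b')\geq B(y,b)+c(w)-c\left(\frac{(bw+y-y')_+}{b'}\right).
\end{equation}
The right-hand side is differentiable in $(y',b')$ because $c'(0)=0$, and equality holds at $(y,b)$.

Call $(y,b)$ \emph{regular} if at least one partial derivative of $B$ exists there.
At such a point, \eqref{eq:envelope} gives $b\,\partial_yB=c'(w)$ or $b\,\partial_bB=h(w)$.
Either equation determines $w$.
Repeating the equilibrium report gives one admissible sequence, so $w=\hat u(y,b)$.
Because $B$ is monotone in each argument, almost every point of each line parallel to an axis is regular.

Taking $w=\hat u(y,b)\leq u_*$, $b'=b$, and $y'<y$ in \eqref{eq:envelope} shows that $B(\cdot,b)$ is locally Lipschitz.
Its derivative is $c'(\hat u)/b\leq\Gamma_*\hat u/b$ almost everywhere.
Integrating over $y$, averaging over ability, and using $b\geq s\underline\theta$ proves \eqref{eq:utility-bound}.

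\paragraph{Logit choice.}
Fix a finite $T\in(\underline\theta,\overline\theta]$ and consider types $(y,b)$ in the rectangle $[x,x']\times[\ell+s\underline\theta,\ell+sT]$.
None reports more than $\bar r\triangleq x'+(\ell+sT)u_*$.
Choose $r_1,r_2,\ldots\leq\bar r$ so that the points $(r_i,Q(r_i))$ are dense in the graph of $Q$ over $(-\infty,\bar r]$.
Write
\[
w_i\triangleq\frac{(r_i-y)_+}b,\qquad B_i\triangleq Q(r_i)-c(w_i).
\]
On the rectangle, the efforts $w_i$ are uniformly bounded and $\sup_iB_i=B$.
For a continuous function $\varphi$ of effort, define the logit average
\[
\langle\varphi\rangle_n\triangleq\sum_{i\leq n}\sigma_i\,\varphi(w_i),\qquad
\sigma_i\triangleq\frac{e^{nB_i}}{\sum_{j\leq n}e^{nB_j}}.
\]

At every regular point, $\langle\varphi\rangle_n\to\varphi(\hat u)$.
Indeed, given $\epsilon>0$, the envelope argument and boundedness of the $w_i$ give a $\delta>0$ such that $B_i<B-2\delta$ whenever $|w_i-\hat u|>\epsilon$.
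Some $j$ has $B_j>B-\delta$.
For $n\geq j$, the reports with $|w_i-\hat u|>\epsilon$ therefore have total weight at most $ne^{-n\delta}$.

\paragraph{The covariance inequality.}
Let $\Cov_n$ denote covariance under the weights $\sigma_i$, and put $\psi(w)\triangleq2w\Gamma(w)$.
We have $b\,\partial_yB_i=c'(w_i)$ and $b\,\partial_bB_i=h(w_i)$.
By \eqref{eq:potential-slope}, $\Phi(w_i)$ is Lipschitz in $b$, with $b\,\partial_b\Phi(w_i)\geq-\psi(w_i)$ almost everywhere.
Differentiating the finite sums gives, for every $y$ and almost every $b$,
\begin{align*}
b\,\partial_y\langle c\rangle_n&=n\Cov_n(c,c')-\langle c'\rangle_n,\\
b\,\partial_b\langle\Phi\rangle_n&\geq n\Cov_n(\Phi,h)-\langle\psi\rangle_n.
\end{align*}
Apply \eqref{eq:two-point} to each pair $(w_i,w_j)$ and sum with weights $\sigma_i\sigma_j/2$.
This gives $\Cov_n(c,c')\leq\Cov_n(\Phi,h)$, and hence
\begin{equation}\label{eq:key}
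\partial_y\langle c\rangle_n\leq\partial_b\langle\Phi\rangle_n+\frac{\langle\psi\rangle_n}b.
\end{equation}

\paragraph{Integration.}
Substitute $b=\ell+s\theta$, so that $s\,\partial_b=\partial_\theta$ and $s/b\leq1/\underline\theta$.
Multiply \eqref{eq:key} by $sf(\theta)$ and integrate over $[x,x']\times(\underline\theta,T)$.
Integrating by parts in $\theta$ and dropping the nonpositive boundary term at $\underline\theta$ gives
\[
s\int_{\underline\theta}^T\big[\langle c\rangle_n\big]_{y=x}^{y=x'}f\,d\theta
\leq\int_x^{x'}\left[f(T-)\langle\Phi\rangle_n\big|_{\theta=T}
+\int_{(\underline\theta,T)}\left(\langle\Phi\rangle_n\,|df|+\frac{\langle\psi\rangle_n}{\underline\theta}f\,d\theta\right)\right]dy.
\]
Let $n\to\infty$ and use bounded convergence.
On the left, almost every $\theta$ is regular for $y=x$ and for $y=x'$.
On the right, integrate in $y$ first: for every $\theta$, almost every $y$ is regular.
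Since $\Phi(u)$ and $\psi(u)$ are at most $2\Gamma_*u$ on $[0,u_*]$, we obtain
\[
s\int_{\underline\theta}^T[C(x',\ell+s\theta)-C(x,\ell+s\theta)]f\,d\theta
\leq\int_x^{x'}\big[f(T-)\Phi(\hat u(y,\ell+sT))+e(y)\big]\,dy.
\]
If $\overline\theta<\infty$, take $T=\overline\theta$.
Otherwise let $T\to\infty$, noting that an integrable function of bounded variation tends to zero.
This proves \eqref{eq:cost-bound}.

\subsubsection{Proof of Proposition~\ref{prop:group}}

Since $\bar A_k=\bar B_k+\bar C_k$, equations \eqref{eq:cov} and \eqref{eq:K0} give $s_k\Cov_z(v,\bar A_k(X))\leq K_0\Sigma(z)$.
The first claim now follows from \eqref{eq:gain}.

The bound in the second claim is nonnegative, so we may restrict attention to an infinite set of markets with $G_k(z)\geq0$.
Along these markets, \eqref{eq:gain} and $m(z)\neq\lambda$ imply that $A_k\to a^0(z)$ and $C_k\to0$ in conditional mean.

\paragraph{Effort vanishes.}
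Fix $y\in\mathbb R$ and $\theta>0$, and write $b_k\triangleq\ell_k+s_k\theta$.
Suppose first that $m(z)<\lambda$ and $\theta<\overline\theta$.
The event $\{\Theta>\theta\}$ has positive probability, and on it Lemma~\ref{lem:comparison} gives
\[
C_k(y,b_k)\leq A_k(y,b_k)\leq A_k(X,\Theta_k)+c\left(\frac{(y-X)_+}{s_k(\Theta-\theta)}\right).
\]
The right-hand side tends to zero in probability, while the left-hand side is not random.
Hence $\hat u_k(y,b_k)\to0$.

Suppose next that $m(z)>\lambda$, and allow any $\theta>0$.
Type $(y,b_k)$ can copy the report of a random applicant, and $\Theta_k/b_k\leq\max\{1,\Theta/\theta\}$.
Therefore
\[
1-C_k(y,b_k)\geq B_k(y,b_k)\geq A_k(X,\Theta_k)-c\left(\max\left\{1,\frac\Theta\theta\right\}\hat u_k(X,\Theta_k)+\frac{|X-y|}{s_k\theta}\right).
\]
The right-hand side tends to one in probability, so again $\hat u_k(y,b_k)\to0$.

In both cases, bounded convergence gives $e_k(y)\to0$.
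In the second case the endpoint term in \eqref{eq:cost-bound} vanishes as well.
Put $\Lambda\triangleq\beta(z)K_c\indc{m(z)<\lambda}$.
Proposition~\ref{prop:sensitivity} then gives, for $x<x'$,
\begin{equation}\label{eq:limits}
\begin{aligned}
\limsup_{k\to\infty}s_k[\bar B_k(x')-\bar B_k(x)]&\leq0,\\
\limsup_{k\to\infty}s_k[\bar C_k(x')-\bar C_k(x)]&\leq\Lambda(x'-x).
\end{aligned}
\end{equation}
By \eqref{eq:K0} and the reverse Fatou lemma, these bounds can be integrated in \eqref{eq:cov}.
Thus $\limsup_ks_k\Cov_z(v,\bar B_k(X))\leq0$.
If $m(z)>\lambda$, the same holds for $\bar C_k$ and hence for $\bar A_k$, and \eqref{eq:gain} completes the proof for that case.

\paragraph{Groups below the cutoff.}
Let $m(z)<\lambda$ and put $\nu(x)\triangleq v(z,x)-\lambda-1$.
Since $\bar B_k\geq0$,
\[
G_k(z)=\E_z[(v-\lambda)\bar B_k(X)]+\E_z[\nu(X)\bar C_k(X)]\leq\Cov_z(v,\bar B_k(X))+\E_z[\nu(X)\bar C_k(X)].
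\]
It remains to show that $\limsup_ks_k\E_z[\nu(X)\bar C_k(X)]\leq\Lambda J_z^\star$.
This is immediate if $\nu\leq0$ everywhere.
Otherwise $\nu$, which is nondecreasing with negative mean, changes sign at a finite point $\xi$.
Define
\begin{align*}
\phi_k(x)&\triangleq\big(s_k\bar C_k(\xi)+\Lambda(x-\xi)\big)_+,\\
\epsilon_k(x)&\triangleq\big(s_k[\bar C_k(\max\{x,\xi\})-\bar C_k(\min\{x,\xi\})]-\Lambda|x-\xi|\big)_+.
\end{align*}
To the right of $\xi$, we have $s_k\bar C_k\leq\phi_k+\epsilon_k$.
To the left, we have $s_k\bar C_k\geq\phi_k-\epsilon_k$, using $\bar C_k\geq0$.
At $\xi$, $s_k\bar C_k=\phi_k$.
Consequently,
\[
s_k\E_z[\nu(X)\bar C_k(X)]\leq\E_z[\nu(X)\phi_k(X)]+\E_z[|\nu(X)|\,\epsilon_k(X)].
\]
The last term tends to zero, because $\epsilon_k\to0$ pointwise by \eqref{eq:limits} and $\epsilon_k(x)\leq K_0|x-\xi|$ by \eqref{eq:K0}.
If $\Lambda>0$, then $\phi_k(x)=\Lambda(x-a_k)_+$ for some $a_k$, so the first term is $\Lambda J_z(a_k)\leq\Lambda J_z^\star$.
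If $\Lambda=0$, then $\phi_k$ is a nonnegative constant, so the first term is nonpositive.
This proves the proposition.

\appendix

\section{Notation table}

\begin{center}
\small
\begin{tabular}{@{}ll@{}}
\toprule
Symbol & Meaning\\
\midrule
$\Theta$, $\theta$; $\Theta_k$, $b$ & Reference ability; ability in market $k$\\
$\hat u_k$, $A_k$, $C_k$, $B_k$ & Equilibrium effort, admission probability, cost, and utility\\
$\bar A_k$, $\bar C_k$, $\bar B_k$ & Averages over ability at a given latent quality\\
$G_k(z)$, $\Sigma(z)$ & Gain in group $z$; covariance of match value and latent quality\\
$H_k(z)$, $\beta(z)$ & Highest ability in market $k$; reference density at the endpoint\\
$u_*$, $h(u)$, $\Gamma(w)$ & $c^{-1}(1)$; $uc'(u)$; maximum of $c''$ on $[0,w]$\\
$\Phi(w)$, $K_c$ & Supremum of yields over partitions of $[0,w]$; $\Phi(u_*)$\\
$\langle\varphi\rangle_n$ & Logit average of a function of effort\\
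\bottomrule
\end{tabular}
\end{center}

\section{Omitted proof in Section~\ref{sec:second-order}}\label{app:design}

\subsection{Proof of Proposition~\ref{prop:design}}

\paragraph{Ordering the slopes.}
Since $h'(u)=c'(u)+uc''(u)$ and $c''\geq0$, we have $\Delta_ih=\Delta_ic+\bar u_i\Delta_ic'$ for some $\bar u_i\in[u_{i-1},u_i]$.
Thus $g_i\triangleq\Delta_ic/\Delta_ih=1-\bar u_id_i$.
If $d_i<d_{i+1}$, then $g_i\geq g_{i+1}$, and deleting $u_i$ changes $K(P)$ by
\[
\frac{\Delta_ih\;\Delta_{i+1}h}{\Delta_ih+\Delta_{i+1}h}\,(g_i-g_{i+1})(d_{i+1}-d_i)\geq0.
\]
Finitely many deletions therefore make the slopes nonincreasing without lowering the yield.

\paragraph{Applicants' choices.}
An eligible applicant need only compare the free report $x$ with the finitely many requirements above it.
Breaking ties in a fixed order gives a measurable best response.
All other applicants report $x$.

Fix $z\in\mathcal S$, $x\in\mathbb R$, and $t>0$, and consider ability $H_k-t$.
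For large $k$, all requirements exceed $x$, and requirement $i\geq1$ takes effort
\[
\frac{a+H_ku_i-x}{H_k-t}=u_i+\frac{u_it-(x-a)}{H_k-t}.
\]
Its payoff, multiplied by $H_k$, therefore tends to $c'(u_i)(x-a)-h(u_i)t$.
The same formula describes the free report when $i=0$.
The limit for $i$ exceeds the limit for $i-1$ by $[d_i(x-a)-t]\,\Delta_ih$.
The slopes are positive and nonincreasing, so for all but finitely many $t$ the unique best limit has index $j=\#\{i:t<d_i(x-a)\}$.
The applicant chooses this option for all large $k$.
Her admission probability and her cost both converge to
\[
c(u_j)=\sum_{i=1}^N\Delta_ic\;\indc{t<d_i(x-a)},
\]
whose integral over $t>0$ is $K(P)(x-a)_+$.

In every market, an applicant who obtains probability $c(u_i)>0$ exerts effort at most $u_i$.
This requires $t\leq(x-a)/u_i\leq(x-a)_+/u_1$.
The density of $t=H_k-\Theta_k$ is $f(\overline\theta-t/s_k)/s_k$, and its numerator is at most $\overline V_f$ and tends to $\beta$.
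Dominated convergence gives
\begin{equation}\label{eq:design-limit}
\lim_{k\to\infty}s_k\bar A_k(x)=\lim_{k\to\infty}s_k\bar C_k(x)=\beta K(P)(x-a)_+,
\end{equation}
and both sequences are bounded by $\overline V_f(x-a)_+/u_1$.

\paragraph{Capacity and welfare.}
The intercept is bounded and $X$ and $v$ have second moments.
We may therefore integrate \eqref{eq:design-limit} over $(Z,X)$, with or without the weight $v-\lambda$.
This gives the stated limit of $s_kM_k$, together with
\[
s_k\E[G_k(Z)\indc{Z\in\mathcal S}]\longrightarrow K(P)\,\E[\beta(Z)J_Z(a(Z))\indc{Z\in\mathcal S}].
\]
As a function of $\delta$, $\Pr\{\lambda<m(Z)\leq\lambda+\delta\}$ is continuous, vanishes at zero, and is positive for $\delta>0$.
Since $M_k\to0$, equation \eqref{eq:calibration} has a solution for large $k$, and $\delta_k\to0$.

Outside $\mathcal S$, the gain $G_k$ is zero except in the displaced groups with $\lambda<m(z)\leq\lambda+\delta_k$.
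These groups have mass $M_k$, and each loses at most $\delta_k$.
Their total loss is at most $M_k\delta_k=o(s_k^{-1})$, which gives the stated welfare limit.

\end{document}
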